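# Log-Normal Extinction in Two-Species Annihilation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a finite cloud of random walkers of two types that annihilate on contact, in dimension $d\ge3$. Rate equations predict that once the population difference $\Delta$ exceeds a critical value $\Delta_c$, the mean number $M_-$ of minority survivors falls exponentially in $\Delta/\Delta_c$. We prove that the decay is log-normal, and we determine the two leading terms of $\ln M_-$ exactly. In three dimensions, when the species start in pairs on $N$ sites, $\ln M_-\simeq-\frac38\ln^2(\Delta/N^{1/3})$. The amplitude of the next term is set by the first zero of the Airy function. When the species start randomly mixed, the log-normal decay sets in only at $\Delta=N^{5/12}$. For unequal concentrations, $\ln M_-\simeq-\ln^2N/[2d(d-2)]$, which disproves a predicted stretched exponential law.

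## I. Introduction

The fate of a reacting population is often decided by fluctuations that average densities do not capture. The diffusion-controlled reaction $A+B\to\emptyset$ is a standard example [1]. For infinite systems, Bramson and Lebowitz [2] proved that the density decays as $t^{-\min(d/4,1)}$ at equal concentrations. They also proved that at unequal concentrations the minority decays exponentially when $d\ge3$. A finite cloud in unbounded space behaves differently, because particles can escape [3].

Amar, Ben-Naim, Davis and Krapivsky [4] used rate equations and simulations to study a cloud of $N$ particles in which one species exceeds the other by $\Delta$. In three dimensions they found a critical difference above which the minority dies out, with the mean number of minority survivors given by
$$M_-\sim\Delta\,e^{-c\Delta/\Delta_c},\qquad \Delta_c\sim N^{1/3}.\tag{1}$$
For unequal concentrations, $\Delta\propto N$, they predicted the decay $\exp(-cN^{2/d})$. We know of no published rigorous result on this transition.

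Here we prove that extinction does occur, and that its law differs from (1). Let $-a=-2.3381\ldots$ be the first zero of the Airy function. Define
$$\Psi(x)=\frac{x^2}{8}+\frac{3a}{2^{10/3}}\,x^{4/3}\quad(x>0),\qquad \Psi(x)=0\quad(x\le0).\tag{2}$$
For the paired initial state simulated in [4], we obtain in three dimensions
$$\ln M_-=-3\,\Psi\!\left(\ln\frac{\Delta}{N^{1/3}}\right)+O(\ln N\ln\ln N).\tag{3}$$
For a randomly mixed initial state with $\Delta\le N^{1/2}$, both the threshold and the amplitude change:
$$\ln M_-=-2\,\Psi\!\left(2\ln\frac{\Delta}{N^{5/12}}\right)+O(\ln N\ln\ln N).\tag{4}$$
For unequal concentrations, both states give
$$\ln M_-=-\frac16\ln^2N-\frac{3^{2/3}a}{4}(\ln N)^{4/3}+O(\ln N\ln\ln N).\tag{5}$$
These are special cases of one formula, valid for every $\Delta$ and every $d\ge3$.

The survivors are particles that outrun the edge of the cloud. This mechanism comes from the capture problem of Krapivsky and Redner [5], in which a lamb flees independent lions on a line. They replaced the leading lion by a deterministic boundary, obtained the survival exponent $\frac14\ln n$ for $n$ lions (proved in [6]), and predicted log-normal decay for infinitely many lions.

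In our problem space is transient, and the pursuers are themselves being annihilated. The main task is to show that a sharp boundary nevertheless exists, except on events much rarer than survival itself. For this we adapt the idea of [2] of comparing annihilation in a box with the local imbalance. The Airy term is familiar from Brownian motion above curved barriers [7].

## II. Two-Species Annihilation

Particles hop on $\mathbb Z^d$, $d\ge3$, to each neighbor at rate $1/2$. A site may hold any number of particles. A particle that lands on a site holding the opposite type annihilates with one of the particles of that type, chosen by any fixed rule. The majority type is $A$.

Initially the particles occupy the ball $\Omega=\{x:|x|\le L\}$, where $L$ is an integer and $N=|\Omega|$. For $0\le\Delta<N$ we treat two states.

- **Paired.** Every site holds an $A$ and a $B$, and then the $B$ is removed from a uniformly chosen set of $\Delta$ sites.
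- **Mixed.** Every site holds one particle, and the $A$ particles occupy a uniformly chosen set of $(N+\Delta)/2$ sites.

Put $\lambda=\ln N$, $\alpha=\Delta/N$, and
$$m(t)=\min(1,Nt^{-d/2}),\qquad H(t)=\alpha\,t\,m(t).$$
For the mixed state in $d=3$, put
$$\sigma(t)=\max\left(t^{-3/4},\,N^{-1/6}t^{-1/2}\right),\qquad t_*=\max\left(\alpha^{-4/3},\,N^{-1/3}\alpha^{-2}\right),$$
so that $\sigma(t_*)=\alpha$. In all other cases put $\sigma=0$ and $t_*=1$.

**Theorem.** *For both initial states, uniformly in $\Delta$, the mean number of $B$ particles that survive forever satisfies*
$$\ln M_-=-I+O(\lambda\ln\lambda),\qquad I=\int_{t_*}^\infty\Phi\big(\ln_+H(t)\big)\frac{dt}{t},\qquad \Phi(h)=\frac h4+a\Big(\frac h{16}\Big)^{1/3}.\tag{6}$$

Here $\ln_+=\max(\ln,0)$. The probability that at least one $B$ survives lies between $M_-/N$ and $M_-$, so it also obeys (6).

Heuristically, $H(t)$ counts the excess $A$ particles that a walker inside the cloud meets per doubling of time. The function $\sigma$ measures fluctuations inherited from the initial state, and its second branch comes from the dipole moment. These fluctuations shelter the minority until $t_*$. Afterwards a survivor must keep a distance $\sqrt{2t\ln H}$ from $\Omega$, at a cost $\Phi(\ln H)$ per unit of $\ln t$. Sections III–VIII give the proof.

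We use the following conventions.

- Constants $c,C$ depend only on $d$. The symbol $\Lambda$ denotes a power $\lambda^C$ that may change from line to line.
- A quantity of size $O(e^{-c\lambda^3})$ is *negligible* and is denoted by $\varepsilon$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability.
- We follow the process up to time $N^8$, so only sites within $N^9$ of the origin matter. An estimate that holds w.o.p. for each integer time and site therefore holds w.o.p. for all of them at once.
- The time $t_0$ is the least power of two above $\lambda^{50}$.

Each particle $i$ is given an independent infinite path $X_i$, which it follows while alive. Two paths *meet* when one jumps onto the site of the other. We write $A_t,B_t$ for the occupation numbers, $n_t=A_t+B_t$, and $\xi_t=A_t-B_t$. For a function $F$ and a set $Q$, we write $F(Q)=\sum_{x\in Q}F(x)$.

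## III. Free Diffusion

The exponential martingale of a single walk gives
$$P\Big(\sup_{s\le t}|X(s)-X(0)|\ge y\Big)\le Ce^{-c\min(y^2/t,\,y)}.\tag{7}$$
Thus w.o.p. a path moves at most $\lambda^2\sqrt\tau$ in a time $\tau\ge\lambda^4$, and at most $\lambda^4$ in unit time.

The transition probability satisfies $p_t(x)\le Ct^{-d/2}$. For $t\ge\lambda^{20}$ it is negligible when $|x|\ge\lambda^2\sqrt t$, and the local limit theorem [8, Sec. 2.5] gives
$$p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}\left[1+O(\lambda^6t^{-1/2})\right],\qquad |x|\le3\lambda^2\sqrt t.\tag{8}$$
Consequently, for each unit vector $e$ and all $t\ge0$,
$$|p_t(x+e)-p_t(x)|\le\Lambda(1+t)^{-1/2}\left[p_t(x)+p_t(x+e)\right]+\varepsilon.\tag{9}$$
For $t<\lambda^{20}$ this bound is trivial.

Let $w_t(x)=\sum_{y\in\Omega}p_t(x-y)\le Cm(t)$ and $r(x)=(|x|-L)_+$. For $t\ge t_0/2$, Eq. (8) implies
$$w_s(y)=(1+o(1))\,w_t(x)+O(\varepsilon)\quad\text{if }|s-t|\le t/\lambda^5,\ |y-x|\le\sqrt t/\lambda^3,\tag{10}$$
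$$\Lambda^{-1}m(t)e^{-r(x)^2/2t}-\varepsilon\le w_t(x)\le\Lambda\, m(t)e^{-r(x)^2/2t}+\varepsilon,\tag{11}$$
$$\max_{y\in\Omega}p_t(x-y)\le\Lambda\,w_t(x)/\min(N,t^{d/2})+\varepsilon.\tag{12}$$
For the upper bound in (11), only $\Lambda\min(N,t^{d/2})$ sites contribute, all at distance at least $r(x)$. For the lower bound, sum over a ball of radius $\min(L/4,\sqrt t/\lambda^3)$ that lies inside $\Omega$ and contains the point of $\Omega$ nearest to $x$. Equation (12) follows from (8) and this lower bound.

We also use three standard results.

- **Sampling [9].** Consider the sum of a sample drawn without replacement from numbers of modulus at most $b$. It obeys the same Bernstein inequality as the sum drawn with replacement. If the latter has variance $V$, the deviation from the mean is w.o.p. at most $\Lambda(\sqrt V+b)$.
- **Freedman's inequality [10].** A martingale with jumps at most $1$ and predictable quadratic variation $\langle M\rangle$ satisfies $P(|M_s-M_0|\ge y,\ \langle M\rangle_s\le V)\le2\exp[-y^2/(2V+2y/3)]$.
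- **Strong approximation [11].** Each coordinate of a path can be coupled to a Brownian motion so that their distance at integer times up to $n$ exceeds $C\ln n+y$ with probability at most $Ce^{-cy}$. Hence w.o.p. the distance stays below $C\lambda^4$ until time $N^8$.

## IV. Local Annihilation

We first show that the number of particles is controlled by the recent local imbalance.

Let $\ell=\ell(t)=\lceil\sqrt t/\lambda^{12}\rceil$, and call any lattice cube of side $\ell(t)$ a *$t$-cell*. A pair $(s,Q)$ is *near* $(t,x)$ if $s$ is an integer in $[t-t/\lambda^5,t)$ and $Q$ is a $t$-cell whose sites lie within $\sqrt t/\lambda^3$ of $x$.

We claim that w.o.p., for every integer $t\in[t_0,N^8]$ and every $t$-cell $Q_0\ni x$,
$$B_t(Q_0)\le\Lambda\max_{(s,Q)\text{ near }(t,x)}\left(\ell^{d-2}-\xi_s(Q)\right)_++\varepsilon.\tag{13}$$
The same bound holds with $A_t$ and $-\xi_s$ in place of $B_t$ and $\xi_s$.

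**One cell.** Fix the configuration at some time, which we call zero, and put $q=\ell^{2-d}$. Join an $A$ and a $B$ of a cell $Q$ by an edge if their paths meet during $(\ell^2,2\ell^2]$. Let $\nu_Q$ be the largest number of disjoint edges.

A given edge is present with probability at least $c_1q$. Indeed, the expected number of meetings is at least $cq$ by (8). By transience, the expected number given one meeting is bounded.

Next, condition on a path that makes $j$ jumps in this interval. Another path meets it there with probability at most $C(\ell^2+j)\ell^{-d}$. Squaring and averaging shows that two given edges with a common endpoint are both present with probability at most $C_1q^2$.

Take $b_0=\lceil\eta/q\rceil$ particles of one type and $b\le b_0$ of the other, where $\eta$ is a small constant. The expected number of isolated edges among them is at least
$$b_0b\,(c_1q-2b_0C_1q^2)\ge cb.$$
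If the smaller population in $Q$ exceeds $b_0$, apply this bound to disjoint groups with $b_0$ particles of each type. We conclude that $E\nu_Q\ge c\min(A(Q),B(Q))$ whenever $\max(A(Q),B(Q))\ge\ell^{d-2}$. In all cases, therefore,
$$E\nu_Q\ge c\left[B(Q)-(\ell^{d-2}-\xi(Q))_+\right].\tag{14}$$
The bracket never exceeds $\min(A(Q),B(Q))$, and it is negative when both populations are below $\ell^{d-2}$.

**Iteration.** Put $\tau=2\ell^2$, $J=\lceil\lambda^3\rceil$ and $s_k=t-(J-k)\tau$. Partition the lattice into $t$-cells. Let $f(y)=\exp(-|y-x|/\lambda^5\ell)$, and let $f_Q$ be its maximum on $Q$. Define
$$Y_k=\sum_yf(y)B_{s_k}(y),\qquad D_k=\sum_Qf_Q\left(\ell^{d-2}-\xi_{s_k}(Q)\right)_+.$$

W.o.p. no path moves farther than $\lambda^2\sqrt\tau$ in one step, so no weight changes by more than a factor $e^{2/\lambda^3}$. In particular, $Y_{k+1}\le e^{2/\lambda^3}Y_k$.

At least one endpoint of every edge is annihilated during the step. Every annihilated $A$ removes a $B$ of almost the same weight. Hence the $B$ particles removed have total weight at least $\frac14\sum_Qf_Q\nu_Q$. With $\mathcal F_s$ denoting the history up to time $s$, Eq. (14) gives
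$$E[Y_{k+1}\mid\mathcal F_{s_k}]\le e^{2/\lambda^3}Y_k-c(Y_k-D_k)+\varepsilon.$$
When $Y_k>2D_k$, the right side is at most $(1-c')Y_k+\varepsilon$.

Let $Z_k$ equal $Y_k$ if $Y_j>2D_j$ for all $j<k$, and let it be zero otherwise. Then $EZ_J\le N(1-c')^J+J\varepsilon$ is negligible. By Markov's inequality, $Z_J$ is negligible w.o.p. If instead $Y_j\le2D_j$ for some $j<J$, then $Y_J\le e^{2J/\lambda^3}Y_j\le CD_j$.

Thus w.o.p. $Y_J\le C\max_{j<J}D_j+\varepsilon$. Cells farther than $\lambda^8\ell$ from $x$ contribute negligibly to $D_j$. The remaining cells have total weight at most $\Lambda$, and they form near pairs with $s_j$. This proves (13).

## V. The Majority Front

**Initial fluctuations.** Annihilation does not change $\xi$. Its mean given the initial state is therefore $u_t(x)=\sum_yp_t(x-y)\xi_0(y)$, and $Eu_t=\alpha w_t$. We claim that w.o.p., for integer $t\ge t_0/2$,
$$|u_t-\alpha w_t|\le\tfrac12\alpha w_t+\Lambda\left(\sigma(t)w_t+1/t\right).\tag{15}$$

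In the paired state, $u_t(x)$ is the sum of a sample of $\Delta$ of the numbers $p_t(x-y)$. The sampling inequality bounds its deviation by $\Lambda(\sqrt{\alpha w_tt^{-d/2}}+t^{-d/2})$, which implies (15).

In the mixed state, put $c_y=p_t(x-y)-w_t(x)/N$. Then $u_t-\alpha w_t$ is twice the sum of $c_y$ over the $A$ sites, so w.o.p. its modulus is at most $\Lambda\|c\|_2$. There are two ranges of time.

- For $t\le N^{2/d}$, we have $\|c\|_2^2\le w_t\max_yp_t(x-y)$, and (12) gives $\|c\|_2\le\Lambda t^{-d/4}w_t+\varepsilon$.
- For $t\ge N^{2/d}$, we sum (9) along lattice paths of length at most $CL$ inside $\Omega$ and use (12). This gives $|c_y|\le\Lambda Lt^{-1/2}w_t/N+\varepsilon$, so $\|c\|_2\le\Lambda L(Nt)^{-1/2}w_t+\varepsilon$.

For $d=3$ both bounds are at most $\Lambda\sigma w_t+\varepsilon$. For $d\ge4$ both are at most $\Lambda t^{-d/4}\le\Lambda/t$. This proves (15).

**Density and noise.** Put
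$$\rho(t)=\alpha+\sigma(t),\qquad g_t(x)=\rho(t)w_t(x)+1/t.$$
Note that $t\rho(t)$ is nondecreasing. We claim that w.o.p., for integer times,
$$n_t(Q)\le\Lambda\,g_t(Q)\qquad\text{for }t\ge1\text{ and cubes of side at least }\ell(t),\tag{16}$$
$$|\xi_s(Q)-u_s(Q)|\le\Lambda\sqrt{g_s(Q)}\qquad\text{for }s\ge t_0/2\text{ and cubes of side in }[\ell(s),2\ell(s)].\tag{17}$$

Let $K$ be a large power of $\lambda$, on which no $\Lambda$ in this argument depends. Let $\theta$ be the first integer $t\ge1$ at which $n_t(Q)>Kg_t(Q)$ for some $t$-cell. Before $\theta$, every larger cube satisfies $n_t(Q)\le2^dKg_t(Q)$, since it is a union of cells with overlap at most $2^d$. Up to time $t_0$, particles move at most a distance $\Lambda$, so $n_t(y)\le\Lambda$. Hence $\theta>t_0$ w.o.p.

Fix $s$ and $Q$ as in (17), and let $\phi_v(y)=\sum_{z\in Q}p_{s-v}(z-y)\le1$. The process $\sum_y\xi_v(y)\phi_v(y)$, $0\le v\le s$, is a martingale that runs from $u_s(Q)$ to $\xi_s(Q)$. Its jumps are at most $1$. Its quadratic variation grows at the rate
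$$\frac12\sum_{y,e}n_v(y)\left[\phi_v(y+e)-\phi_v(y)\right]^2\le\frac{\Lambda}{1+s-v}\sum_zp_{s-v}(z)\,n_j(Q^++z)+\varepsilon.$$
Here $j=\lfloor v\rfloor$, and $Q^+$ is $Q$ enlarged by $\lceil\lambda^4\rceil+1$ on each side. We have used (9) and the w.o.p. bound on displacements in unit time.

For $1\le j<\theta$, the semigroup property and (10) bound the last sum by
$$CK\left[\rho(j)w_s(Q)+|Q|/j\right]\le CK\,(s/j)\,g_s(Q).$$
For $j=0$ the sum is at most $C|Q|\le Cs\,g_s(Q)$. Since
$$\int_0^s\frac{s\,dv}{(1+v)(1+s-v)}\le2\ln(1+s),$$
the total quadratic variation is at most $\Lambda Kg_s(Q)$ on the event $s\le\theta$. Also $g_s(Q)\ge\ell(s)^2/s\ge\lambda^{-24}$. Freedman's inequality now shows that w.o.p., for all $s\le\theta$,
$$|\xi_s(Q)-u_s(Q)|\le\Lambda\sqrt{Kg_s(Q)}\le\Lambda\sqrt K\,g_s(Q).\tag{18}$$

Suppose that $\theta\le N^8$, and take $t=\theta$. By (10), (15) and (18), every pair near $(t,x)$ satisfies
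$$\ell^{d-2}+|\xi_s(Q)|\le\Lambda\sqrt K\,\ell^dg_t(x).$$
Applying (13) to both species gives $n_t(Q_0)\le\Lambda\sqrt K\,g_t(Q_0)$ for every $t$-cell. For $K>\Lambda^2$ this contradicts the definition of $\theta$. Thus $\theta>N^8$ w.o.p., which proves (16) and (17).

**The cleared region.** There is a power $\Lambda_0$ of $\lambda$ such that w.o.p., for all integers $t\in[t_0,N^8]$,
$$B_t(x)=0\quad\text{whenever}\quad\alpha\ge\Lambda_0\sigma(t)\ \text{ and }\ \alpha\,t\,w_t(x)\ge\Lambda_0.\tag{19}$$
To see this, put $G=\ell^d\alpha w_t(x)\ge\Lambda_0\lambda^{-24}\ell^{d-2}$. If $\Lambda_0$ is large, (10) and (15) give $u_s(Q)\ge G/4$ and $g_s(Q)\le CG$ for every near pair. By (17),
$$\xi_s(Q)\ge G/4-\Lambda\sqrt G\ge\ell^{d-2}.$$
The maximum in (13) then vanishes. The integer $B_t(x)$ is therefore negligible, and hence zero.

## VI. The Moving Boundary

Let $1\le t_a<t_b\le N^8$. Let $h(v)$ be continuous and piecewise smooth on $[\ln t_a,\ln t_b]$, with $1\le h\le2\lambda$ and $|h'|\le C$. Let $\Pi$ be the probability that a one-dimensional Brownian motion $\beta$ satisfies
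$$\beta_t\ge\sqrt{2t\,h(\ln t)}\quad\text{for all }t\in[t_a,t_b].$$
If $\beta_{t_a}/\sqrt{t_a}$ is distributed as the length of a standard Gaussian vector in $\mathbb R^d$, then
$$\ln\Pi\le-\int\Phi(h)\,dv+C\lambda.\tag{20}$$
If instead $\beta$ starts from a point $\beta_{t_a}\ge3\sqrt{\lambda t_a}$, then
$$\ln\Pi\ge-\int\Phi(h)\,dv-C\lambda.\tag{21}$$

As in [12], we pass to the Ornstein–Uhlenbeck process $U_v=e^{-v/2}\beta_{e^v}$. It has generator $\frac12\partial_y^2-\frac y2\partial_y$ and is reversible for the standard Gaussian measure $\mu$. It must stay above $R=\sqrt{2h}$. Put $k=(R/2)^{1/3}$, so that
$$\Phi(h)=R^2/8+ak^2/2.$$
Let $\psi(z)\propto\mathrm{Ai}(z-a)$ be the normalized Dirichlet ground state of $-\partial_z^2+z$ on $(0,\infty)$. Its eigenvalue is $a$.

**Proof of (20).** For constant $R$, minus the generator of the killed process is unitarily equivalent to
$$-\tfrac12\partial_y^2+\tfrac{y^2}8-\tfrac14\quad\text{on }(R,\infty),$$
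with a Dirichlet condition. Since $y^2/8\ge R^2/8+R(y-R)/4$, rescaling by $k$ shows that its spectrum lies above $\Phi(h)-\frac14$. The killed semigroup over unit time thus has norm at most $e^{1/4-\Phi(h)}$ in $L^2(\mu)$.

Replace $h$ by its minimum on each unit interval and multiply these norms. Each of the $O(\lambda)$ intervals introduces an error $O(1)$, and a final partial interval can be dropped. The initial density relative to $\mu$ is proportional to $y_+^{d-1}$, which lies in $L^2(\mu)$. This gives (20).

**Proof of (21).** Let $\zeta$ be the stationary diffusion with unit noise, drift $\psi'/\psi$ and density $\psi^2$. It never reaches zero [7]. Consider the trial process
$$\tilde U_v=R(v)+\frac{\zeta_{\tau(v)}}{k(v)},\qquad \frac{d\tau}{dv}=k^2.$$
It has unit noise and stays above $R$. Its drift exceeds the Ornstein–Uhlenbeck drift by $k\psi'/\psi+V$, where
$$V=\frac R2+R'+\Big(\frac1{2k}-\frac{k'}{k^2}\Big)\zeta.$$

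We have $R'=O(1/R)$ and $k'/k=O(R^{-2})$. Moreover $E[\psi'/\psi]=0$ and $E[\zeta\psi'/\psi]=-\frac12$. By Girsanov's theorem, the relative entropy per unit time is
$$\frac12E\Big(k\frac{\psi'}\psi+V\Big)^2=\frac{R^2}8+\frac{k^2}2\int_0^\infty(\psi'^2+z\psi^2)\,dz+O(1)=\Phi(h)+O(1).$$
The initial law has entropy $O(\lambda)$ relative to $\mu$. The total entropy relative to the stationary Ornstein–Uhlenbeck law $P$ is therefore $\mathcal H=\int\Phi(h)\,dv+O(\lambda)$.

Let $\mathcal E$ be the event of starting below $3\sqrt\lambda$ and staying above $R$. Under the trial law it has probability $1-O(\lambda^{-2})$, because $\zeta$ has a finite fourth moment. The entropy inequality gives
$$\left(1-O(\lambda^{-2})\right)\ln\frac1{P(\mathcal E)}\le\mathcal H+\ln2.$$
Raising the starting point only increases the probability of staying above $R$. Hence $\Pi\ge P(\mathcal E)$, and (21) follows.

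Below we repeatedly use a stability property of these integrals. Shifting $h$, or an endpoint in $v$, by $O(\ln\lambda)$ changes $\int\Phi(h)\,dv$ by $O(\lambda\ln\lambda)$.

## VII. Extinction

We now prove the upper bound in (6). For $t\ge\max(t_0,\Lambda_0^2t_*)$ we have $\alpha\ge\Lambda_0\sigma(t)$. By (11) and (19), w.o.p. every $B$ particle that survives forever satisfies
$$r(X_i(t))^2\ge2t\left[\ln H(t)-C_2\ln\lambda\right]\tag{22}$$
at all such times, for a suitable constant $C_2$. Non-integer times are included, because a displacement $\lambda^4$ changes the relevant values of $r^2/2t$ by $o(1)$.

Let $[t_a,t_b]$ consist of those times $t\ge\max(t_0,\Lambda_0^2t_*)$ at which $\ln H\ge2C_2\ln\lambda$. This set is an interval, since $\ln H$ is concave in $\ln t$. If it is empty, then $I=O(\lambda\ln\lambda)$ and the bound $M_-\le N$ suffices.

Otherwise, $M_-$ is at most $\varepsilon$ plus $N$ times the largest probability that a free path from $\Omega$ obeys (22) on $[t_a,t_b]$. By strong approximation we may replace the path by a $d$-dimensional Brownian motion $W$. It must satisfy $|W_t|-L\ge\sqrt{2th}$, with $h=\ln H-C_2\ln\lambda-1$.

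The radius $|W|$ evolves as a one-dimensional Brownian motion with drift $(d-1)/(2|W|)$. Since $h(\ln t)/h(\ln s)\le1+C\ln(t/s)$, the drift accumulated on this event is at most
$$C\int_{t_a}^t\frac{ds}{\sqrt{s\,h(\ln s)}}\le C\sqrt{\frac t{h(\ln t)}}.$$
Removing the drift therefore lowers $h$ by at most a constant. Finally, $|W_{t_a}|-L\le|W_{t_a}-W_0|$, so (20) applies. We obtain $\ln M_-\le-I+C\lambda\ln\lambda$.

## VIII. Survival

For the lower bound, we place a $B$ particle outside the cloud and then keep it ahead of the front. Fix a large constant $\kappa$, and put $t_1=\min(t_*,N^{5/6})$. Constants may now depend on $\kappa$, except for those in (7).

**The launch.** We construct an integer time $t_s\ge\lambda$ with $|\ln(t_s/t_1)|\le C\ln\lambda$, together with events $E_i$. Each $E_i$ is determined by the initial state and by path $i$ up to $t_s$. On $E_i$, particle $i$ has type $B$, and the first coordinate of $X_i(t_s)$ is at least $L+2\kappa\sqrt{\lambda t_s}$. We require
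$$\sum_iP(E_i)\ge e^{-C\lambda\ln\lambda},\qquad\sum_iP(E_i,\ i\text{ alive at }t_s)\ge\frac1N\sum_iP(E_i).\tag{23}$$
Let $\Lambda_1$ be a large power of $\lambda$. There are two cases.

*Case 1: $t_1<t_0\Lambda_1$.* Take $t_s=\lceil\lambda\rceil$ and $j=\lceil2\kappa\sqrt{\lambda t_s}\rceil$. The site $x_0=(L,0,\dots,0)$ holds a $B$ with probability at least $1/N$. We require this particle to make exactly $j$ jumps before $t_s$, all in the positive first direction and all before time $\delta=\lambda^{-d-1}$. This has probability $e^{-dt_s}(\delta/2)^j/j!\ge e^{-C\lambda\ln\lambda}$. All other $E_i$ are empty.

The particle can be annihilated by time $t_s$ in only two ways. Either an $A$ starting within $2j$ of $x_0$ jumps before $\delta$, or some $A$ path moves a distance $j$ by time $t_s$. These events have total probability $O(j^d\delta+Ne^{-c\kappa\lambda})=o(1)$. Thus (23) holds.

*Case 2: $t_1\ge t_0\Lambda_1$.* This occurs only for the mixed state in $d=3$, and then $\alpha\le1/2$. Take $t=t_s=\lfloor t_1/\Lambda_1\rfloor$ and $x=(L+\lceil2\kappa\sqrt{\lambda t}\,\rceil,0,0)$. Let $E_i$ be the event that $i$ has type $B$ and $X_i(t)=x$.

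The first sum in (23) equals $\frac{1-\alpha}2w_t(x)$, which is at least $N^{-C}$ by (11). The second sum is $EB_t(x)$. Since $B_t\ge(-\xi_t)_+$, Jensen's inequality gives
$$EB_t(x)\ge E(-u_t(x))_+=\tfrac12\left(E|u_t(x)|-\alpha w_t(x)\right).\tag{24}$$

For $y\in\Omega$ with $y_1>0$, let $\bar y$ be its reflection in the first coordinate, and put $d_y=p_t(x-y)-p_t(x-\bar y)$. Condition on the unordered contents of all pairs $\{y,\bar y\}$. The unlike pairs then contribute terms $\pm d_y$ to $u_t(x)$, with independent fair signs. Each pair is unlike with probability at least $3/8$. Khintchine's inequality yields
$$E|u_t(x)|\ge c\,E\Big(\sum_{\rm unlike}d_y^2\Big)^{1/2}\ge\frac{c}{\|d\|_2}\,E\sum_{\rm unlike}d_y^2\ge c\|d\|_2.$$

Consider the sites $y$ of the ball used to prove (11). There are at least $\min(N,t^{3/2})/\Lambda$ of them. Each satisfies $y_1\ge L/2$ and $p_t(x-y)\ge w_t(x)/[\Lambda\min(N,t^{3/2})]$.

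By (8), the ratio $p_t(x-\bar y)/p_t(x-y)$ is either negligible or equal to $e^{-2x_1y_1/t}[1+O(\lambda^6t^{-1/2})]$. Because $x_1\ge\sqrt t$, it follows that
$$d_y\ge c\min(1,L/\sqrt t)\,p_t(x-y).$$
Summing the squares gives $\|d\|_2\ge\sigma(t)w_t(x)/\Lambda$, with $\Lambda$ independent of $\Lambda_1$.

Now $\sigma(t)\ge\sqrt{\Lambda_1}\,\alpha$ and $\sigma(t)\ge N^{-7/12}$. For large $\Lambda_1$, Eq. (24) therefore gives $EB_t(x)\ge w_t(x)/N$. This proves (23).

**The escape path.** Define
$$\bar H(t)=\max\big(1,\,t\rho(t)m(t)\big),\qquad h(\ln t)=\ln\bar H(t)+C_3\ln\lambda,$$
where $C_3$ is a large constant. Let $S_t$ be $2\kappa\sqrt{\lambda t_s}$ plus the increment of the first coordinate of $X_i$ since $t_s$. On $E_i$ we have $r(X_i(t))\ge S_t$. Let $\Gamma_i$ be the event that
$$S_t\ge\kappa\sqrt{\lambda t}\ \text{ on }[t_s,t_0t_s],\qquad S_t\ge\sqrt{2t\,h(\ln t)}\ \text{ on }[t_0t_s,N^8].\tag{25}$$
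It is independent of $\mathcal F_{t_s}$, and its probability $\gamma$ does not depend on $i$.

The first interval consists of $O(\ln\lambda)$ doublings $[t,2t]$. Divide each doubling into $\lceil\lambda\rceil$ equal parts. On each part, with probability at least $c$, the walk rises by $\kappa\sqrt{t/\lambda}$ and never falls more than $\sqrt{t/\lambda}$ below its starting value. If this happens on every part, the first condition in (25) holds, and $S_t\ge2\kappa\sqrt{\lambda t}$ at the end of every doubling. The total probability is at least $e^{-C\lambda\ln\lambda}$.

On the second interval we use strong approximation and (21), with $h+1$ in place of $h$. For $t\ge t_1$, either $\sigma\le\alpha$ or $t\sigma m\le1$, so $\bar H\le2\max(1,H)$. If $t_1<t_*$, then $H\le1$ on $[t_1,t_*]$. Consequently
$$\gamma\ge e^{-I-C\lambda\ln\lambda}.\tag{26}$$

**Encounters.** First condition on the initial state and on path $i$ up to time $N^8$, assuming $E_i\cap\Gamma_i$. By (7), the probability that any $A$ path meets it during $(t_s,t_0t_s]$ is at most $CNe^{-c\kappa\lambda}\ln\lambda$. The probability of a meeting after $N^8$ is at most
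$$CN\int_{N^8}^\infty t^{-d/2}\,dt\le CN^{-3}.$$
For large $\kappa$, the sum of these two probabilities is below $N^{-2}$.

It remains to treat the intervals $(t,t+1]$ with integer $t\in[t_0t_s,N^8)$. Put $t'=\lceil t/\lambda^8\rceil\ge t_s$. If $i$ is annihilated in such an interval, its partner was alive at $t'$. Outside a negligible event, the partner was also within $2\lambda^4$ of $X_i(t)$ at time $t$.

Condition on $\mathcal F_{t'}$ and on the whole path $i$, assuming $E_i\cap\Gamma_i$. The other paths are free after $t'$. We may also assume two $\mathcal F_{t'}$-measurable events that hold w.o.p.: the bound (16) at time $t'$, and that all particles then lie within $L+\lambda^2\sqrt{t'}$ of the origin.

By (16), at most $\Lambda t^{d/2-1}\bar H(t)$ particles lie within $2\lambda^2\sqrt t$ of $X_i(t)$ at time $t'$. The other particles contribute negligibly. To come within $2\lambda^4$ of $X_i(t)$, each must travel at least $\sqrt{2th}-3\sqrt t/\lambda^2$. By (8), it is there at time $t$ with probability at most $\Lambda t^{-d/2}e^{-h}$. The conditional probability that a possible partner exists is thus at most
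$$\Lambda\,\bar H(t)e^{-h}/t=\Lambda\lambda^{-C_3}/t.$$
For large $C_3$, these bounds sum over $t<N^8$ to less than $1/4$.

The event that $E_i\cap\Gamma_i$ occurs and $i$ is alive at $t_s$ is measurable under each of the conditionings at the times $t'$. Combining the estimates gives
$$P(E_i,\ i\text{ survives forever})\ge\gamma\left[\tfrac34P(E_i,\ i\text{ alive at }t_s)-N^{-2}P(E_i)\right]-\varepsilon.$$
We sum over $i$ and use (23) and (26). Since $I=O(\lambda^2)$, the negligible term is irrelevant, and $\ln M_-\ge-I-C\lambda\ln\lambda$. This completes the proof of the theorem. ∎

## IX. The Critical Difference

The integral in (6) is elementary, because $\Psi(x)=\int_0^x\Phi(h)\,dh$ for $x>0$. As a function of $\ln t$, the quantity $\ln H$ rises with slope $1$ until $t=N^{2/d}$ and then falls with slope $-(d-2)/2$.

For the paired state in every $d\ge3$, and for the mixed state in $d\ge4$, it follows that
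$$I=\frac d{d-2}\,\Psi\!\left(\ln\frac\Delta{\Delta_c}\right),\qquad\Delta_c=N^{(d-2)/d}.\tag{27}$$
This gives (3). The log-normal decay begins at the critical difference predicted in [4].

For the mixed state in three dimensions, the integral starts at $t_*$. If $\Delta\le N^{1/2}$, then $t_*\ge N^{2/3}$ and $H(t_*)=\Delta^2/N^{5/6}$. If $\Delta\ge N^{1/2}$, then $t_*\le N^{2/3}$ and $H(t_*)=(N/\Delta)^{1/3}$. Therefore
$$I=\begin{cases}2\,\Psi\!\left(2\ln\dfrac{\Delta}{N^{5/12}}\right),&\Delta\le N^{1/2},\\[3mm]3\,\Psi\!\left(\ln\dfrac{\Delta}{N^{1/3}}\right)-\Psi\!\left(\dfrac13\ln\dfrac N\Delta\right),&\Delta\ge N^{1/2}.\end{cases}\tag{28}$$
This gives (4), and the decay now begins at $\Delta_c=N^{5/12}$.

In either case, the probability that the minority survives vanishes faster than any power of $N$ once $\ln(\Delta/\Delta_c)\ge C\sqrt{\lambda\ln\lambda}$.

For unequal concentrations, $\Delta\propto N$, both states give
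$$I=\frac d{d-2}\Psi\!\left(\frac{2\lambda}d\right)+O(\lambda).$$
The leading term is $\ln^2N/[2d(d-2)]$, and the case $d=3$ is (5). The table compares the leading behavior of $-\ln M_-$ in three dimensions with the predictions of [4].

| Difference | Rate equations | Paired state | Mixed state |
|---|---|---|---|
| $\Delta=N^{1/2}$ | $cN^{1/6}$ | $\frac1{96}\ln^2N$ | $\frac1{144}\ln^2N$ |
| $\Delta\propto N$ | $cN^{2/3}$ | $\frac16\ln^2N$ | $\frac16\ln^2N$ |

## X. Conclusions

We have proved that the minority species in a finite cloud becomes extinct above a critical difference, and that the probability of avoiding extinction is log-normal. The rate equations treat the cloud as uniform, so they miss the particles that run ahead of its edge. These particles dominate the supercritical phase, and their motion fixes both leading terms of $\ln M_-$. In three dimensions, the onset and the amplitude of the decay also depend on how the cloud is prepared.

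The error term in (6) hides powers of $N$. The theorem therefore does not determine the number of survivors for $\Delta\le\Delta_c$, where it gives only $M_-\ge e^{-C\lambda\ln\lambda}$. Nor does it determine the scaling function at bounded $\Delta/\Delta_c$ that was measured in [4]. Finally, the proof uses equal hopping rates, through the martingale of Sec. V. The extinction law for unequal rates remains open.
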